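\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\scl}{{\mathrm{sc}}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The local X-ray transform on tensors]{A short proof of the local invertibility of the geodesic X-ray transform on tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C65, 35R30, 35S05}

\begin{abstract}
We give a short proof of the theorem of Stefanov, Uhlmann and Vasy that, in dimension $n\ge3$, the geodesic X-ray transform of one-forms and symmetric 2-tensors can be inverted stably, modulo potential fields, near a strictly convex boundary point. The gauge is fixed by an explicit average over half-geodesics, so no boundary value problem has to be solved, and ellipticity comes down to division of polynomials. The argument is the same for tensors of every order. It also gives a reconstruction formula and the global theorem for convex foliations.
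\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold $(M,g)$ with boundary, of dimension $n\ge3$, the X-ray transform of a symmetric tensor field $f$ of order $m$ is
\begin{equation}\label{eq:I}
If(\gamma)=\int\langle f(\gamma(t)),\dot\gamma(t)^m\rangle\,dt,
\end{equation}
where $\gamma$ is a unit speed geodesic joining boundary points. If $f=d^sv$ is a symmetrized covariant derivative, the integrand is the derivative of $\langle v,\dot\gamma^{m-1}\rangle$. Thus $I$ annihilates the \emph{potential} fields $d^sv$ with $v|_{\pa M}=0$, and the problem is to recover $f$ modulo these.

On simple manifolds this was solved for $m=0,1$ by energy identities \cite{Mu,AR}. Higher orders were treated under curvature bounds \cite{Sh}, for generic metrics \cite{SU05}, and on surfaces \cite{PSU}. Uhlmann and Vasy \cite{UV} found a local method for functions. They cut off a small cap near a convex boundary point, and inverted a weighted normal operator there in Melrose's scattering calculus \cite{Me}.

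Stefanov, Uhlmann and Vasy \cite{SUV} extended this to $m=1,2$, using a weighted solenoidal gauge. That requires an explicit computation of matrix symbols, the Dirichlet problem for a Witten Laplacian on three nested domains, Poisson operators, and weighted Korn and Poincar\'e inequalities. The same gauge underlies the later work on $m=4$, with an indication for general $m$ \cite{dHUZ}, and on the normal gauge \cite{SUV21}. The scalar proof has been streamlined by Vasy \cite{Va}; see also the exposition in \cite{HJS}. Our aim is to prove the tensor theorem with little more effort than the scalar one.

To state it, write $M=\{\rho\ge0\}$ in a closed manifold $(\tilde M,g)$, with $\rho$ a defining function, and extend all fields by zero. Let $\tilde x\in C^\infty(\tilde M)$. We call $\tau$ a \emph{convex level} if
\begin{equation}\label{eq:convex}
d\tilde x\neq0,\qquad \nabla^2\tilde x>0\ \text{ on }\ker d\tilde x
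\end{equation}
at every point of $M\cap\{\tilde x=\tau\}$, and $\pa M$ is strictly convex at those of these points that lie on it. Put
\[
x=\tilde x-\tau+c,\qquad \Omega=\Omega_{\tau,c}=\{\rho>0,\ 0<x<c\}.
\]
For example, if $\pa M$ is strictly convex at $p$, let $\tilde x=-\rho-\epsilon|z-p|^2$ near $p$, with $\epsilon>0$ small, and $\tilde x<0$ on the rest of $M$. Then $0$ is a convex level and $\Omega_{0,c}$ is a small cap at $p$.

As in \cite{UV} and \cite[Theorem~4.15]{SUV}, geodesics are parametrized by their tangent vectors in $\tilde M$. The data are taken on an open set $U$ of unit vectors almost tangent to the level sets, defined in Section~\ref{sec:idea}. The corresponding short geodesics stay in $\{x>0\}$. Thus each of them misses $\Omega$, or crosses it with endpoints on $\pa M\cup\{\tilde x=\tau\}$.

\begin{thm}\label{thm:local}
Let $m\ge1$ and let $\cT$ be a compact set of convex levels. There is $c_0>0$ such that the following holds for $\tau\in\cT$ and $0<c<c_0$. Every $f\in L^2(\Omega)$ can be written on $\{x>0\}$ as
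\[
f=u+d^sv,\qquad u\in L^2_\loc,\quad v\in H^1_\loc,\quad \supp u,\ \supp v\subset\overline\Omega,
\]
where $u$ is obtained from $If|_U$ by a linear map that is continuous from $H^s(U)$ to $H^{s-1}_\loc(\{x>0\})$ for all $s\ge0$. Moreover, for compact $K\subset\{x>0\}$,
\begin{equation}\label{eq:sharp}
\|u\|_{H^{s-1/2}(K)}\le C\|If\|_{H^s(U)},\qquad s\ge0.
\end{equation}
\end{thm}

Here $\{x>0\}$ is a subset of $\tilde M$. So the estimates hold across $\pa M$, and $v$ has zero trace on $\pa M$ and on $\{\tilde x=\tau\}$. For $m=1,2$, and without the extra half derivative in \eqref{eq:sharp}, this is \cite[Theorem~1.1]{SUV}. The version with weights at $x=0$ and a reconstruction formula is Theorem~\ref{thm:weighted} below. Layer stripping gives the global result.

\begin{thm}\label{thm:global}
Suppose that $\pa M$ is strictly convex, that $\tilde x\le0$ on $M$, and that all levels in $(-T,0]$ are convex. Let $-T<\tau<0$ and $f\in L^2(M)$. Then $f=u+d^sv$ on $\{\tilde x>\tau\}$, where $u\in L^2_\loc$ and $v\in H^1_\loc$ are supported in $M$, and $u$ is determined by $If$. For $s\ge0$, the $H^{s-1/2}$ norm of $u$ on a compact subset of $\{\tilde x>\tau\}$ is controlled by the $H^s$ norm of $If$ on geodesics lying in $\{\tilde x>\tau\}$.
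\end{thm}

The artificial boundary $x=0$, the scaling and the exponential weight are taken from \cite{UV}. Proposition~\ref{prop:psdo} is a one-sided version of \cite[Proposition~3.3]{UV} and \cite[Proposition~3.1]{SUV}. Recovering $v$ from $d^sv$ along geodesics is classical \cite{Sh}, and serves in \cite{SU04,SUV} to prove Poincar\'e inequalities. Averaging such formulas to gain a derivative while controlling supports goes back to Reshetnyak \cite{Re} and Bogovskii \cite{Bo}. Our operator is of the conic type studied in \cite{OT,IMOT}. What we add is its use as the gauge, and the proof of ellipticity. We quote only general facts about pseudodifferential and elliptic operators, and no result on the X-ray transform.

Section~\ref{sec:idea} explains the idea and fixes the notation. Section~\ref{sec:elliptic} proves ellipticity. Section~\ref{sec:gauge} adapts the gauge to $\pa M$ and proves the theorems.

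\section{The idea of the proof and the scattering calculus}\label{sec:idea}

Let $I_+f(z,\theta)$ be the integral of $f$ over the half-geodesic, or \emph{ray}, leaving $z$ in the direction $\theta$. If $f=d^sv$, then $-I_+f(z,\cdot)$ is the polynomial $v(z)$. For general $f$, let $Qf(z)$ be the polynomial of degree $m-1$ that best fits $-I_+f(z,\cdot)$ on some open set of directions. Then $Qd^s=1$, so $u=f-d^sQf$ solves
\[
Iu=If,\qquad Qu=0.
\]
Averaging the first equation over directions gives an elliptic system of order $-1$, which is invertible on a thin layer. If the rays used by $Q$ point away from $\Omega$, then $Qf$ vanishes outside $\Omega$, which is the boundary condition for $v$.

Here is the precise setting. Let $Z=M\cap\tilde x^{-1}(\cT)$, and replace $\rho$ by $1-e^{-C\rho}$ with $C$ large. Then $Z$ has a neighborhood $O$ such that, near $\overline O$, \eqref{eq:convex} holds and
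\begin{equation}\label{eq:rho}
d\rho\ne0,\quad \nabla^2\rho<0\qquad\text{wherever }\rho\le0.
\end{equation}
Everything below takes place near $\overline O$. Fix $\phi\in C_c^\infty(O)$ equal to $1$ near $Z$. We use finitely many charts $z=(\tilde x,y)$, with $y$ constant along the gradient lines of $\tilde x$, and write vectors as $\theta=(\lambda,\omega)=\lambda\pa_x+\omega\cdot\pa_y$. Set
\begin{gather*}
D_h(\lambda,\omega)=(h^2\lambda,h\omega),\qquad \alpha=\alpha(z,\omega)=\tfrac12\nabla^2\tilde x(\omega,\omega),\\
\cC=\{(z,\theta):\ z\in O,\ |\lambda|<1,\ |\omega|_g=1\},\qquad d\theta=d\lambda\,d\omega .
\end{gather*}
These objects do not depend on the chart, on $\tau$ or on $c$, and $\alpha>0$ on $\cC$.

For $(z,\theta)\in\cC$, let $\gamma$ be the geodesic with $\gamma(0)=z$ and $\dot\gamma(0)=D_h\theta$. While $h$ and $ht$ are small, $\dot\gamma/h$ is close to $(0,\omega)$, so $h^{-2}(\tilde x\circ\gamma)''$ is close to $2\alpha$. Hence there are $0<\delta<\kappa<1$ such that
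\begin{equation}\label{eq:parabola}
\tilde x(\gamma(t))-\tilde x(z)\ge h^2(\lambda t+\kappa t^2),\qquad 0<h\le\delta,\quad |ht|\le\delta.
\end{equation}
We take $\delta$ small compared with the injectivity radius and the size of the charts. Unless stated otherwise $h=x=x(z)$, and then \eqref{eq:parabola} gives
\begin{equation}\label{eq:stay}
2x(\gamma(t))\ge x+\kappa(xt)^2.
\end{equation}
We let $U$ be the set of unit vectors $D_x\theta/|D_x\theta|$ with $(z,\theta)\in\cC$ and $0<x<3c$.

Let $\cP_m$ be the space of homogeneous polynomials of degree $m$ in $\theta$. We identify a tensor field with the $\cP_m$-valued function $f(z,\theta)=\langle f(z),(D_x\theta)^m\rangle$. Its coefficients are the components of $f$ in the frame $dx/x^2$, $dy/x$. Writing $\dot\gamma(t)=D_{x(\gamma(t))}\theta(t)$, the geodesic equation becomes
\[
\dot x=x^2\lambda,\qquad \dot y=x\omega,\qquad \dot\lambda=2\alpha+O(x),\qquad \dot\omega=O(x),
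\]
with right hand sides smooth down to $x=0$. Since $d^s$ is differentiation along this flow, it is a first order operator in $x^2\pa_x$ and $x\pa_y$ with smooth coefficients.

Fix an even $\beta\in C_c^\infty((-\delta,\delta))$ equal to $1$ near $0$, and define on $\cC\cap\{x>0\}$
\begin{align*}
I_+f(z,\theta)&=\beta(x)\int_0^\infty\beta(xt)f(\gamma(t),\theta(t))\,dt,\\
If(z,\theta)&=I_+f(z,\theta)+(-1)^mI_+f(z,-\theta).
\end{align*}
Call a field \emph{thin} if it is supported in $\{x\le c,\ \phi=1\}$. By \eqref{eq:stay}, $\gamma(t)\in\{x\le c\}$ forces $x\le2c$ and $\kappa(xt)^2\le2c$. So for small $c$ the cutoffs $\beta$ have no effect on thin fields. For these, $If(z,\theta)$ is $|D_x\theta|^{m-1}$ times the integral \eqref{eq:I} over the short geodesic, and the fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
I_+d^sv=-v,\qquad Id^sv=0\qquad\text{for thin }v\in H^1_\loc(\{x>0\}).
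\end{equation}
The rays that meet $\Omega$ start within distance $C\sqrt c$ of it. We take $c$ so small that $\phi=1$ at all such points, for every $\tau\in\cT$.

We finally recall the calculus. For integers $s\ge0$, the space $H^s_\scl$ consists of the functions with up to $s$ derivatives $x^2\pa_x$, $x\pa_y$ in $L^2(x^{-n-1}dx\,dy)$. For other real $s$ it is defined by duality and interpolation. Fix any $\digamma>0$, and put
\[
\cH^{s,r}=e^{\digamma/x}x^rH^s_\scl,\qquad \Psi^l=e^{\digamma/x}\,\Psi^{l,0}_\scl\,e^{-\digamma/x}.
\]
Here $\Psi^{l,0}_\scl$ is Melrose's class on $\{x\ge0\}$. In the coordinates $(1/x,y/x)$ it consists of the operators of order $l$ on $\RR^n$ whose symbols gain a factor $x$ with each derivative in the base. By the symbol of $A\in\Psi^l$ we mean that of $e^{-\digamma/x}Ae^{\digamma/x}$. Let $S^l$ be the class of symbols $a(z,\zeta)$ of order $l$ in $\zeta=(\xi,\eta)$ whose estimates are stable under $x\pa_x$ and $\pa_y$. We use three standard facts; see \cite{Me} or the summary in \cite[Section~2]{UV}.
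\begin{enumerate}
\item[(S1)] Elements of $\Psi^l$ map $\cH^{s,r}$ to $\cH^{s-l,r}$ for all $s,r$. In $x>0$ they are ordinary pseudodifferential operators, and they are pseudolocal there.
\item[(S2)] The principal symbol is a multiplicative isomorphism from $\Psi^l/x\Psi^{l-1}$ onto $S^l/xS^{l-1}$.
\item[(S3)] Suppose that $k(z,w)$ is supported where $x(z+D_xw)\ge x/2$, and that $a=\int e^{iw\cdot\zeta}k\,dw\in S^l$. Then $f\mapsto\int k(z,w)f(z+D_xw)\,dw$ belongs to $\Psi^{l,0}_\scl$ and has principal symbol $a$.
\end{enumerate}
Each bound in these statements involves finitely many symbol seminorms in our fixed charts. Uniform symbol estimates therefore give bounds uniform in $\tau$ and $c$.

\section{Ellipticity modulo potential fields}\label{sec:elliptic}

One proposition covers both the normal operator and the gauge.

\begin{prop}\label{prop:psdo}
For $\chi\in C_c^\infty(\cC)$, the operator $A_\chi f=\int\chi\,I_+f\,d\theta$ belongs to $\Psi^{-1}$, uniformly in $\tau$ and $c$. Its principal symbol is $\beta(x)a_\chi$, where for $p\in\cP_m$
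\begin{equation}\label{eq:symbol}
\begin{gathered}
a_\chi(z,\zeta)p=\int\chi(z,\theta)\int_0^\infty e^{\Phi(t)}p(\lambda+2\alpha t,\omega)\,dt\,d\theta,\\
\Phi(t)=(i\xi-\digamma)(\lambda t+\alpha t^2)+it\,\eta\cdot\omega .
\end{gathered}
\end{equation}
This is a classical symbol, whose leading part as $|\zeta|\to\infty$ is
\begin{equation}\label{eq:leading}
p\mapsto\int\chi(z,\theta)\,\frac{i\,p(\theta)}{\zeta\cdot\theta+i0}\,d\theta .
\end{equation}
\end{prop}

\begin{proof}
We keep $h\in[0,\delta]$ as a free parameter. For $z'$ near $z$, the geodesic going from $z$ to $z'$ in unit time has initial and final velocities that are smooth in $(z,z')$ and equal to $z'-z+O(|z'-z|^2)$. Call them $D_hW$ and $D_hW'$, and write $z'=z+D_hw$ with $w=(X,Y)$. By Taylor's formula, both $W$ and $W'$ have the form
\[
w+\operatorname{diag}(1,h,\dots,h)\,\Gamma(z,z')\big[(hX,Y),(hX,Y)\big],
\]
with $\Gamma$ a smooth family of bilinear maps. A formula of the same kind gives $w$ in terms of $W$. So $W$ and $W'$ are smooth in $(z,h,w)$ down to $h=0$, each of their derivatives grows at most polynomially in $w$, and
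\begin{equation}\label{eq:W}
W,\,W'=w+O(|w|^2),\qquad |w|\le|W|+C|W|^2 .
\end{equation}

In the integral defining $A_\chi$, substitute $z'=\gamma(t)$. Then $W=t\theta$ and $x(z')=x(1+xX)$. Also $dW=t^{n-1}dt\,d\theta$, up to a smooth positive function of $z$ that we suppress. Hence the kernel of $e^{-\digamma/x}A_\chi e^{\digamma/x}$, in the sense of (S3), is $\beta(x)k(z,x,w)$, where
\[
k(z,h,w)p=e^{-\digamma X/(1+hX)}\,\beta(ht)\,t^{1-n-m}\chi(z,W/t)\,|\det\pa_wW|\;p(D_{1+hX}^{-1}W').
\]
Here $t$ is the length of the $\omega$-component of $W$, which is comparable to $|W|$ on $\supp k$.

On $\supp k$ we have $|Y|\le Ct$, $h^2X\le C$, and $X\ge\kappa t^2-t$ by \eqref{eq:parabola}. Thus $1+hX\ge1/2$. For large $|w|$ we also get $X\ge|w|/2$ and $X/(1+hX)\ge C^{-1}|w|^{1/2}$. By \eqref{eq:W}, $t$ is bounded below when $|w|\ge1$. So $k$ and all its derivatives decay rapidly as $|w|\to\infty$.

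Near $w=0$, \eqref{eq:W} shows that $|w|^{n-1}k$ is smooth in $(z,h,|w|,w/|w|)$, and that its value at $|w|=0$ does not depend on $h$. Therefore $a(z,h,\zeta)=\int e^{iw\cdot\zeta}k\,dw$ is a classical symbol of order $-1$, smooth in $(z,h)$, and $\pa_ha$ has order $-2$. It does not involve $\tau$ or $c$. By (S3), $A_\chi\in\Psi^{-1}$, with principal symbol $\beta(x)a(z,0,\zeta)$.

At $h=0$ the geodesic equation gives $w=(\lambda t+\alpha t^2,t\omega)$ and $W'=t(\lambda+2\alpha t,\omega)$. Undoing the substitution yields \eqref{eq:symbol}. The leading singularity of $kp\,dw$ is $\chi(z,\theta)p(\theta)\,dt\,d\theta$ with $w=t\theta$, and its Fourier transform is \eqref{eq:leading}.
\end{proof}

It follows that $N_\chi f=\int\chi\,If\,d\theta$ also belongs to $\Psi^{-1}$. Its symbol $n_\chi$ is \eqref{eq:symbol} with $t$ running over $\RR$. The leading part of $n_\chi p$ is $2\pi\int\chi\,p\,\delta_0(\zeta\cdot\theta)\,d\theta$, where $\delta_0$ is the Dirac mass. Here and below we omit the factor $\beta(x)$ from symbols.

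We now define the gauge. Let $\chi\ge0$. On the open set of $z$ where $\chi(z,\cdot)\not\equiv0$, the inner product of $L^2(\chi\,d\theta)$ is positive definite on $\cP_{m-1}$. There we let $Q_\chi f(z)$ be the orthogonal projection of $-I_+f(z,\cdot)$ onto $\cP_{m-1}$. In a real orthonormal frame $\{q_j\}$ of $\cP_{m-1}$,
\[
Q_\chi f=-\sum_jq_j\,A_{\chi q_j}f .
\]
So on this set $Q_\chi$ is locally in $\Psi^{-1}$, and $Q_\chi d^sv=v$ for thin $v$, by \eqref{eq:ftc}.

Fix one such $\chi$, supported in $\lambda>0$ and nonzero on every fiber over $\supp\phi$. Let $Q_0\in\Psi^{-1}$ be $Q_\chi$ multiplied by a cutoff equal to $1$ on $\supp\phi$, and let $\sigma_0$ be its symbol. By \eqref{eq:parabola}, a ray with $\lambda>0$ that starts in $\{x>c\}$ stays there. Hence $Q_0f$ is thin whenever $\supp f\subset\overline\Omega$.

\begin{prop}\label{prop:elliptic}
There are $\chi_1,\dots,\chi_J\in C_c^\infty(\cC)$, independent of $\tau$ and $c$, such that $a=(n_{\chi_1},\dots,n_{\chi_J},\sigma_0)$ satisfies
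\[
|a(z,\zeta)p|\ge C^{-1}\langle\zeta\rangle^{-1}|p|,\qquad z\in\supp\phi,\quad \zeta\in\RR^n,\quad p\in\cP_m .
\]
\end{prop}

\begin{proof}
After multiplication by $\langle\zeta\rangle$, these symbols extend continuously to the sphere at infinity in $\zeta$. The space $\cP_m$ is finite dimensional, and injectivity is an open condition. By compactness it suffices to show, at each finite or infinite point $(z,\zeta)$, that $p=0$ if $\sigma_0p=0$ and $n_\chi p=0$ for \emph{all} $\chi$.

\emph{Points at infinity.} The second condition says that $p(\theta)=0$ whenever $\theta\in\cC_z$ and $\zeta\cdot\theta=0$. Such $\theta$ exist because $n\ge3$: take $\lambda=0$ and $\eta\cdot\omega=0$. By homogeneity, $p$ vanishes on a nonempty open subset of the hyperplane $\zeta\cdot\theta=0$. Hence $p=i(\zeta\cdot\theta)q$ with $q\in\cP_{m-1}$. By \eqref{eq:leading}, $\sigma_0p=\sum q_j\langle q,q_j\rangle=q$. So $q=0$ and $p=0$.

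\emph{Finite points.} Now the second condition says that
\begin{equation}\label{eq:model}
\int_\RR e^{\Phi(t)}p(\lambda+2\alpha t,\omega)\,dt=0,\qquad (\lambda,\omega)\in\cC_z .
\end{equation}
Define $P:\cP_{m-1}\to\cP_m$ by $Pq=\big((i\xi-\digamma)\lambda+i\eta\cdot\omega\big)q+2\alpha\,\pa_\lambda q$, so that
\begin{equation}\label{eq:exact}
e^{\Phi(t)}(Pq)(\lambda+2\alpha t,\omega)=\frac d{dt}\Big(e^{\Phi(t)}q(\lambda+2\alpha t,\omega)\Big).
\end{equation}
Since $i\xi-\digamma\ne0$, the highest positive power of $\lambda$ in $p$ can be removed by subtracting an element of the range of $P$. Repeating this gives $p=Pq+p_0(\omega)$. By \eqref{eq:model} and \eqref{eq:exact},
\[
p_0(\omega)\int_\RR e^{\Phi(t)}\,dt=0 .
\]
A Gaussian integral $\int e^{-b_2t^2+b_1t}dt=(\pi/b_2)^{1/2}e^{b_1^2/4b_2}$ with $\operatorname{Re}b_2>0$ is never zero. So $p_0=0$ and $p=Pq$. Integrating \eqref{eq:exact} over $t>0$ gives $-q(\theta)$, so $\sigma_0p=q$ by \eqref{eq:symbol}. Again $q=0$ and $p=0$.
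\end{proof}

\section{The gauge at the boundary and the proofs of the theorems}\label{sec:gauge}

The field $Q_0f$ vanishes for $x>c$, but not necessarily outside $M$. A different choice of directions corrects this. The bounds in the next lemma may depend on $\tau$ and $c$.

\begin{lemma}\label{lem:gauge}
There is an operator $Q$ such that $Qd^sv=v$ for thin $v$, and $\supp Qf\subset\overline\Omega$ whenever $f\in\cH^{0,r}$ is supported in $\overline\Omega$. It has the properties \textup{(S1)} with $l=-1$.
\end{lemma}

\begin{proof}
These properties survive patching on the left with a partition of unity. So it suffices to choose directions near each $z_0\in\supp\phi\cap\{x\ge0\}$, in such a way that the rays starting in $\{x>c\}\cup\{\rho<0\}$ miss $\Omega$. We know that rays with $\lambda>0$ cannot leave $\{x>c\}$. By \eqref{eq:rho}, rays with $d\rho(D_x\theta)<0$ that start in $\{\rho<0\}$ stay there.

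(i) If $x(z_0)>c$ or $\rho(z_0)>0$, use $Q_0$.

(ii) Suppose that $x(z_0)<c$ and $\rho(z_0)\le0$. We need $\nu(z)\cdot\theta<0$, where $\nu(z)$ is the unit vector in the direction of $(x\pa_x\rho,\pa_y\rho)$. Every nonzero covector is negative somewhere on $\cC_{z_0}$. So there are a finite partition of unity $\{\mu_j\}$ on the unit sphere, and cutoffs $\chi_j'\ge0$ that are nonzero over $z_0$, such that $\nu\cdot\theta<0$ for $\nu\in\supp\mu_j$ and $(z,\theta)\in\supp\chi'_j$. Use $\sum\mu_j(\nu(z))Q_{\chi'_j}$. The vector $(x\pa_x\rho,\pa_y\rho)$ has length at least $x/C$, and its derivatives of positive order under $x^2\pa_x$, $x\pa_y$ are $O(x)$. Hence all such derivatives of $\mu_j(\nu)$ are bounded, and multiplication by $\mu_j(\nu)$ preserves every $\cH^{s,r}$.

(iii) Suppose that $x(z_0)=c$ and $\rho(z_0)\le0$. If $\pa_y\rho\neq0$ or $\pa_x\rho<0$ at $z_0$, some $\theta\in\cC_{z_0}$ has both $\lambda>0$ and $d\rho(D_x\theta)<0$. Use $Q_\chi$ with $\chi$ supported near $(z_0,\theta)$. Otherwise $d\rho$ is a positive multiple of $dx$ at $z_0$. By \eqref{eq:convex} and \eqref{eq:rho}, $z_0$ is then a local maximum of $\rho$ on $\{x=c\}$, and hence on $\{x\le c\}$. So a neighborhood $V$ of $z_0$ misses $\Omega$. By \eqref{eq:parabola}, rays with $\lambda>0$ that start close enough to $z_0$ lie in $V\cup\{x>c\}$, and we use $Q_0$.
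\end{proof}

Choose $\phi_c(x)\in[0,1]$ smooth, equal to $1$ for $x\le2c$ and supported in $x<3c$. For a function $\psi$ on $\cC$, put
\[
L\psi=\phi_c\Big(\int\chi_j\psi\,d\theta\Big)_{j=1}^J .
\]
Let $A=(N_{\chi_1},\dots,N_{\chi_J},Q_0)\in\Psi^{-1}$, so that $Af=(LIf,Q_0f)$ for thin $f$. By Proposition~\ref{prop:elliptic}, $\phi\,(a^*a)^{-1}a^*\in S^1$. Let $B\in\Psi^1$ be its quantization. By (S2),
\begin{equation}\label{eq:parametrix}
\phi_cBA=\phi_c\phi-E,\qquad E=\phi_c\,xR,
\end{equation}
with $R\in\Psi^{-1}$ bounded uniformly in $\tau$ and $c$. So $E$ has norm at most $Cc$ on $\cH^{0,0}$. We choose $c_0$ so that this is at most $1/2$ for $c<c_0$. Then $1-E$ is invertible on $\cH^{0,0}$ by a Neumann series. Since $E^k$ maps $\cH^{s,r}$ to $\cH^{s+k,r+k}$, the identity
\begin{equation}\label{eq:neumann}
(1-E)^{-1}=\sum_{j<2k}E^j+E^k(1-E)^{-1}E^k,\qquad k\ge|s|,|r|,
\end{equation}
shows that it is invertible on every $\cH^{s,r}$.

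\begin{thm}\label{thm:weighted}
Let $m\ge1$ and $\digamma>0$, and let $\tau\in\cT$, $0<c<c_0$ and $r\in\RR$. If $f\in\cH^{0,r}$ is supported in $\overline\Omega$, then so are $v=Qf\in\cH^{1,r}$ and $u=f-d^sv\in\cH^{0,r}$, and
\begin{equation}\label{eq:formula}
u=(1-d^sQ)(1-E)^{-1}\phi_cB\,(LIf,0).
\end{equation}
In particular $\|u\|_{\cH^{s-1,r'}}\le C\|LIf\|_{\cH^{s,r'}}$ for all $s,r'\in\RR$.
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{lem:gauge}. The fields $v_0=Q_0f$ and $u_0=f-d^sv_0$ are thin. By \eqref{eq:ftc}, $Iu_0=If$ and $Q_0u_0=0$. So \eqref{eq:parametrix} gives
\[
(1-E)u_0=\phi_cB(LIf,0).
\]
Since $Qd^sv_0=v_0$, we have $(1-d^sQ)u_0=(1-d^sQ)f=u$. This proves \eqref{eq:formula}, and the estimate follows from (S1).
\end{proof}

The operator $L$ is a fiber integral with smooth weights. So for $s\ge0$ the norm of $LIf$ in $\cH^{s,r}$ is bounded by the corresponding weighted norm of $If$ on $\cC$. Theorem~\ref{thm:weighted} therefore contains \cite[Corollaries~4.17 and~4.18]{SUV}, with no restriction on $\digamma>0$ or $r$ and no loss of weight.

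\begin{proof}[Proof of Theorem~\ref{thm:local}, except for \eqref{eq:sharp}]
We have $L^2(\Omega)\subset\cH^{0,0}$, so Theorem~\ref{thm:weighted} applies. When $L$ is written as an integral over the unit vectors in $U$, its weights and their derivatives are bounded by powers of $1/x$. These powers are absorbed by $e^{-\digamma/x}$. So $L:H^s(U)\to\cH^{s,0}$ is bounded for integers $s\ge0$, and by interpolation for all $s\ge0$. Finally, $\cH^{s-1,0}\subset H^{s-1}_\loc(\{x>0\})$.
\end{proof}

This completes the proof of the local theorem of \cite{SUV}. The extra half derivative comes from the following well-known mapping property. We need it so that no derivatives are lost from one layer to the next.

\begin{lemma}\label{lem:half}
Let $\gamma$ range over the geodesics issued from a hypersurface $\Sigma\subset S\tilde M$ transversal to the geodesic flow. For $b\in C_c^\infty(\Sigma\times\RR)$ and scalar $f$, put $I_bf(\gamma)=\int b(\gamma,t)f(\gamma(t))\,dt$. Then $I_b:H^{s-1/2}\to H^s$ and $I_b^*:H^s\to H^{s+1/2}$ are bounded for $s\ge0$.
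\end{lemma}

\begin{proof}
We may assume that $b$ has small support, so that $(\gamma,t)$ are coordinates on $S\tilde M$ there. Then, with smooth weights $b'$ and $b''$,
\[
I_b^*\psi(z)=\int_{S_z\tilde M}b'\,\psi(\gamma_{z,\vartheta})\,d\vartheta,\qquad
I_b^*I_bf(z)=\int_{S_z\tilde M}\int b''f(\exp_zt\vartheta)\,dt\,d\vartheta,
\]
and $|t|$ is small on $\supp b''$. Polar coordinates show, as in Proposition~\ref{prop:psdo}, that $I_b^*I_b$ is pseudodifferential of order $-1$. Thus $\|I_bf\|_{L^2}\le C\|f\|_{H^{-1/2}}$. Together with its dual, this is the case $s=0$. A derivative of order $k$ of $I_bf$ or $I_b^*\psi$ is a sum of operators of the same type applied to derivatives of order at most $k$. This gives integer $s$, and interpolation gives the rest.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sharp}]
By (S1), Lemma~\ref{lem:gauge} and \eqref{eq:neumann}, every factor in \eqref{eq:formula} is pseudolocal in $x>0$. So for a compact neighborhood $K'\subset\{x>0\}$ of $K$,
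\[
\|u\|_{H^{s-1/2}(K)}\le C\|LIf\|_{H^{s+1/2}(K')}+C\|LIf\|_{\cH^{0,0}} .
\]
The last term has already been estimated. The function $If$ on $U$ is locally constant along the geodesic flow. So over $K'$ each component of $LIf$ is a finite sum of terms $I_b^*(If|_\Sigma)$ with $\|If|_\Sigma\|_{H^s}\le C\|If\|_{H^s(U)}$. Now apply Lemma~\ref{lem:half}.
\end{proof}

The solenoidal gauge has played no role, but one can pass to it afterwards; compare \cite[Theorem~4.15]{SUV}. Let $\delta^s$ be the adjoint of $d^s$ for a scattering metric, and use the same metric for the inner product of $\cH^{0,0}$. Let $\cH^{s,r}(\Omega)$ be the space of restrictions to $\Omega$. Let $\Pi$ be the orthogonal projection of $\cH^{0,0}(\Omega)$ onto the fields with $\delta^s(e^{-2\digamma/x}f)=0$ in $\Omega$.

\begin{cor}\label{cor:solenoidal}
If $\Pi f=f$, then $f=\Pi u$ with $u$ given by \eqref{eq:formula}, and
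\[
\|f\|_{\cH^{s-1,r}(\Omega)}\le C\|LIf\|_{\cH^{s,r}}
\]
for $s=1$ and all $r$. If $\tilde x\le\tau$ on $M$, so that $\Omega$ has no corner in $x>0$, this holds for all $s$ and $r$.
\end{cor}

\begin{proof}
By density of $C_c^\infty(\Omega)$, the range of $\Pi$ is the orthogonal complement of the fields $d^sv$ with $v\in\cH^{1,0}$ supported in $\overline\Omega$. Hence $f=\Pi u=u-d^sv_1$, where $v_1$ solves the Dirichlet problem $\langle d^sv_1,d^sv\rangle=\langle u,d^sv\rangle$ for all such $v$. This form is coercive because $v=Q_0d^sv$. Conjugation by a smoothed version of $\min(x,\epsilon)^r$ changes the form by $O(\epsilon)$. So by the Lax--Milgram lemma, $\Pi$ is bounded on every $\cH^{0,r}(\Omega)$.

Suppose now that $\tilde x\le\tau$ on $M$. In the boxes $\{z+D_xw:|w|<1\}$ the coefficients of the problem are uniformly smooth in $w$. So is $\pa M$, by the bounds on $\nu$ in Lemma~\ref{lem:gauge}. Summing the standard regularity estimates for coercive Dirichlet problems over a cover by such boxes, and interpolating, shows that $\Pi$ is bounded on $\cH^{s,r}(\Omega)$ for $s\ge0$. By duality, $\|\Pi u\|_{\cH^{-s,r}(\Omega)}\le C\|u\|_{\cH^{-s,r}}$ for $u$ supported in $\overline\Omega$. In both cases Theorem~\ref{thm:weighted} finishes the proof.
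\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $\cT=[\tau,0]$, and choose $c<c_0$ so that $\tau=-(k+3)c/3$ for an integer $k\ge0$. Let $\tau_j=-jc/3$ for $0\le j\le k$, and let $U_j$ be the set $U$ belonging to $\Omega_{\tau_j,c}$.

We follow geodesics until they leave a slightly larger strictly convex domain $M_1$, and take $\overline O$ in its interior. For large $C$, the function $e^{C\tilde x}$ is strictly convex on $M_1\cap\{\tilde x\ge\tau\}$. Together with \eqref{eq:stay}, this shows that the geodesics issued from $U_j$ have bounded length and lie in $\{\tilde x>\tau\}$. It also shows that they meet $\{\tilde x\le\tau_j\}$ only along the short segments used above. By Lemma~\ref{lem:half}, $I$ is bounded from $H^{s-1/2}$ fields supported in $M$ to $H^s(U_j)$.

We construct inductively decompositions
\[
f=u_j+d^sv_j+f_j,\qquad u_j,f_j\in L^2,\quad v_j\in H^1,
\]
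with all terms supported in $M$ and $f_j$ supported in $\{\tilde x\le\tau_j\}$. The field $u_j$ will be determined by $If$, with $\|u_j\|_{H^{s-1/2}}\le C\sum_i\|If\|_{H^s(U_i)}$. For $j=0$ take $f_0=f$ and the other terms zero. At step $j$, the function $If_j=If-Iu_j$ is known and is controlled in $H^s(U_j)$. Theorem~\ref{thm:local} gives $f_j=u'+d^sv'$ on $\{\tilde x>\tau_j-c\}$, with $u'$ determined by $If_j$ and estimated by \eqref{eq:sharp}.

If $j<k$, choose $\varphi(\tilde x)$ smooth, equal to $1$ for $\tilde x\ge\tau_{j+1}$ and to $0$ for $\tilde x\le\tau_j-2c/3$. Set
\[
u_{j+1}=u_j+\varphi u',\qquad v_{j+1}=v_j+\varphi v',\qquad f_{j+1}=f_j-\varphi u'-d^s(\varphi v').
\]
If $j=k$, then $\tau_j-c=\tau$, and $u=u_j+u'$, $v=v_j+v'$ have the required properties.
\end{proof}

\end{document}
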